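\documentclass[a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\title{Twisted zeta functions of compact hyperbolic surfaces via the Green's function}
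\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a closed oriented hyperbolic surface of genus $g$ and let $\chi$ be any finite-dimensional complex representation of $\pi_1(X)$. We give a short proof of the theorem of Frahm and Spilioti on the continuation, divisor and functional equation of the twisted Selberg zeta function, and deduce their result that the twisted Ruelle zeta function vanishes to order $(2g-2)\dim\chi$ at the origin. The proof evaluates the trace of a product of two Hilbert--Schmidt operators in two ways. It uses no heat kernel, no representation theory of $\PSL(2,\R)$, and no prior information on the spectrum of the twisted Laplacian.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 11M36; Secondary: 11F72, 37C30.}

\section{Introduction}

The Selberg and Ruelle zeta functions of a hyperbolic surface are Euler products built from its closed geodesics, and both can be twisted by a representation of the fundamental group. If the representation is not unitary, the associated Laplacian need not be self-adjoint, and the classical way of continuing these products does not apply as it stands. Frahm and Spilioti~\cite{FS} obtained the continuation and the functional equations from a trace formula for the heat operator of this Laplacian. The aim of this paper is to prove their results directly from the Green's function of the hyperbolic plane.

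Let $X=\Gamma\backslash\H^2$ have genus $g$, where $\Gamma\subset\PSL(2,\R)$ is a torsion-free cocompact Fuchsian group, and let $\chi\colon\Gamma\to\GL(V_\chi)$ be a finite-dimensional complex representation. For $\RE(s)$ large, put
\begin{align*}
Z(s;\chi)&=\prod_{[\gamma]\text{ prime}}\ \prod_{k=0}^\infty\det\big(\Id-\chi(\gamma)e^{-(s+k)l(\gamma)}\big),\\
R(s;\chi)&=\prod_{[\gamma]\text{ prime}}\det\big(\Id-\chi(\gamma)e^{-sl(\gamma)}\big),
\end{align*}
where $[\gamma]$ ranges over the primitive conjugacy classes of $\Gamma$ and $l(\gamma)$ is the translation length. Let $\Delta_\chi^\sharp$ be the Laplacian on $\chi$-equivariant functions (Subsection~\ref{sec:twisted}). We write $m(\lambda)$ for the algebraic multiplicity of $\lambda\in\C$ as an eigenvalue of $\Delta_\chi^\sharp$, and $(\lambda_j)$ for the eigenvalues repeated accordingly. Throughout,
\[
N:=(2g-2)\dim V_\chi .
\]
The following three statements are due to Frahm and Spilioti.

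\begin{thmalph}[see Theorems~\ref{thm:cont} and \ref{thm:fe}]\label{thm:A}
The function $Z(s;\chi)$ extends to an entire function. Its zeros, with multiplicities, are those of the formal product
\begin{equation}\label{eq:divisor}
\prod_j\big(s(s-1)+\lambda_j\big)\prod_{k=0}^\infty(s+k)^{(2k+1)N},
\end{equation}
and
\begin{equation}\label{eq:fe}
\frac{Z(s;\chi)}{Z(1-s;\chi)}=\exp\bigg[\dim(V_\chi)\Vol(X)\int_0^{s-\frac12}r\tan\pi r\,dr\bigg],
\end{equation}
for any path of integration that avoids the poles.
\end{thmalph}

\begin{coralph}[see Corollary~\ref{cor:ruelle}]
The function $R(s;\chi)$ extends meromorphically to $\C$, and $R(s;\chi)R(-s;\chi)=(2\sin\pi s)^{2N}$.
\end{coralph}

\begin{coralph}[see Corollary~\ref{cor:zero}]
As $s\to0$,
\[
R(s;\chi)=(-1)^{m(0)}(2\pi s)^N+O(s^{N+1}).
\]
\end{coralph}

\paragraph{Relation to previous results.}
For unitary $\chi$, Theorem~\ref{thm:A} goes back to Selberg~\cite{Sel} (see Hejhal~\cite{Hej}) and the corollaries to Fried~\cite{Fri}. The proof for general $\chi$ in \cite{FS} rests on M\"uller's trace formula for non-unitary twists~\cite{Mul} and its extension to heat kernels~\cite{Spi18}. It involves Weyl's law for a non-self-adjoint operator, Lidskii's theorem, short-time heat asymptotics, Harish-Chandra's Schwartz spaces, principal series characters and the Plancherel formula. None of these is used here. The heat trace is also the basis of the recent survey~\cite{Spi26} and of the work on orbisurfaces in \cite{BFS,JSS}, and we know of no earlier proof of \eqref{eq:fe} for general $\chi$ that avoids it. Dynamical methods give meromorphic continuation in other generality; see Fedosova and Pohl~\cite{FP} for transfer operators. Humbert and Tao~\cite{HT} use microlocal analysis to compute the order of $R$ at zero for generic irreducible $\chi$ on Anosov surfaces.

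The closest earlier argument, and the model for this one, is the resolvent method for \emph{unitary} twists of Elstrodt~\cite{Els} and Fischer~\cite{Fis}; see also \cite{Iwa}. There the spectral side is an expansion in an orthonormal basis of eigenfunctions, which a general $\chi$ does not provide. Our observation is that no expansion, and no substitute for one, is required: the Riesz decomposition of one compact operator, taken at one eigenvalue at a time, is enough. We also use a form of the Green's function in which all the integrals are elementary. The individual tools are classical. The unfolding over conjugacy classes is Selberg's. Word-length bounds for non-unitary twists appear in \cite{Wot,Mul}. The Green's function is obtained by Hadamard's method of descent (compare \cite{DM} for hyperbolic heat kernels). The function in Lemma~\ref{lem:riesz} is the logarithmic derivative of the Hilbert--Carleman determinant \cite[Chapter~9]{Sim}, although we do not need this fact.

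\paragraph{Outline of the proof.}
For large $\RE(s)$ the Green's function decays faster than $\chi$ grows. Its sum over $\Gamma$ is then the kernel of a Hilbert--Schmidt operator $T_s$ which inverts $\Delta_\chi^\sharp+s(s-1)$. Fix one such parameter $a$. By the resolvent identity, $\tr(T_s-T_a)$ is a meromorphic function of $s(s-1)$ on all of $\C$. Computing the same trace from the kernel gives
\begin{equation}\label{eq:key}
\frac{Z'(s;\chi)}{Z(s;\chi)}=(2s-1)\Big[\Phi\big(s(s-1)\big)+N\psi(s)\Big],
\end{equation}
where $\psi$ is the digamma function and $\Phi$ has simple poles with residues $m(\lambda)$ at the points $-\lambda$. The continuation and the divisor can be read off from \eqref{eq:key}, and the functional equation comes from the reflection formula for $\psi$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains three lemmas, on the growth of $\chi$, the Green's function and Hilbert--Schmidt operators. In Section~\ref{sec:harmonic} we construct $T_s$ and compute the trace. The results on zeta functions are deduced in Section~\ref{sec:zeta}.

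\section{Preliminaries}\label{sec:prelim}

This section fixes notation and proves the three lemmas on which the argument rests.

\subsection{Hyperbolic surfaces}

The upper half plane $\H^2=\{x+iy:y>0\}$ carries the measure $d\mu=y^{-2}dx\,dy$ and the distance $d$ determined by
\begin{equation}\label{eq:dist}
2\cosh d(z,w)=2+\frac{|z-w|^2}{\IM z\,\IM w}.
\end{equation}
Each $\gamma\in\Gamma\setminus\{e\}$ is conjugate in $\PSL(2,\R)$ to $z\mapsto e^{l(\gamma)}z$. Its centralizer in $\Gamma$ is generated by the unique primitive $\gamma_0$ such that $\gamma=\gamma_0^n$ with $n=n_\Gamma(\gamma)\geq1$. We have $d(z,\gamma z)\geq l(\gamma)\geq l_{\min}$ for a constant $l_{\min}>0$. By the Gauss--Bonnet formula,
\[
\dim(V_\chi)\Vol(X)=2\pi N.
\]
Fix a Hermitian norm on $V_\chi$, a point $o\in\H^2$, and the open Dirichlet polygon $F$ centred at $o$, of diameter $\delta$. We represent each non-trivial conjugacy class by an element whose axis meets $\overline F$, so that $d(o,\gamma o)\leq l(\gamma)+2\delta$.

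\begin{lem}\label{lem:growth}
There is a constant $c\geq2$ such that
\[
\sum_{\gamma\in\Gamma}\|\chi(\gamma)\|e^{-c\,d(o,\gamma o)}<\infty
\qquad\text{and}\qquad
\sum_{[\gamma]\neq e}\|\chi(\gamma)\|e^{-c\,l(\gamma)}<1 .
\]
\end{lem}

\begin{proof}
The set $S=\{\gamma:d(o,\gamma o)\leq2\delta+1\}$ is finite. Put $M=\sum_{\gamma\in S}\|\chi(\gamma)\|$. Suppose $n-1<d(o,\gamma o)\leq n$ with $n\geq1$. Cut the segment from $o$ to $\gamma o$ into $n$ equal parts, and choose a point of $\Gamma o$ within distance $\delta$ of each division point. This writes $\gamma$ as a product of $n$ elements of $S$. These $\gamma$ therefore contribute at most $M^ne^{-c(n-1)}$ to the first sum, which converges for $c>\log M$. The second sum then converges by our choice of representatives, and it tends to $0$ as $c\to\infty$.
\end{proof}

We fix such a $c$ from now on.

\subsection{The Laplace--Beltrami operator}

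Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$. For $\RE(s)>2$ and $r>0$, define
\begin{equation}\label{eq:G}
G_s(r):=\frac1{2\pi}\int_r^\infty\frac{e^{-(s-\frac12)t}}{\sqrt{2\cosh t-2\cosh r}}\,dt,
\end{equation}
and abbreviate $G_s(d(z,w))$ to $G_s(z,w)$. This is the classical Green's function of $\Delta+s(s-1)$. We prove what we need about it, using from the theory of the digamma function only the formulas
\begin{equation}\label{eq:psi}
\psi(a)-\psi(s)=\sum_{k=0}^\infty\Big(\frac1{s+k}-\frac1{a+k}\Big),\qquad
\psi(1-s)-\psi(s)=\pi\cot\pi s .
\end{equation}

\begin{lem}\label{lem:green}
Let $\RE(s),\RE(a)>2$.
\begin{enumerate}[(i)]
\item $G_s$ is continuous on $(0,\infty)$, and $|G_s(r)|\leq C_s(1+r^{-1/4})e^{-r\RE(s)}$.
\item $G_s(r)-G_a(r)\to\frac1{2\pi}\big(\psi(a)-\psi(s)\big)$ as $r\to0$.
\item If $l>0$ and $r(\xi)>0$ is defined by $2\cosh r(\xi)=2\cosh l+\xi^2$, then
\[
\int_\R G_s(r(\xi))\,d\xi=\frac{e^{-(s-\frac12)l}}{2s-1}.
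\]
\item For $f\in C_c^\infty(\H^2)$ and $h=(\Delta+s(s-1))f$,
\[
\int_{\H^2}G_s(z,w)h(w)\,d\mu(w)=f(z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $2\cosh t-2\cosh r=e^t(1-e^{r-t})(1-e^{-r-t})$, the substitution $t=r+u$ gives
\begin{equation}\label{eq:G2}
e^{sr}G_s(r)=\frac1{2\pi}\int_0^\infty\frac{e^{-su}\,du}{\sqrt{(1-e^{-u})(1-e^{-u-2r})}}.
\end{equation}
Now use $1-e^{-u-2r}\geq(1-e^{-u})^{1/2}(1-e^{-2r})^{1/2}$.

(ii) By \eqref{eq:G2} and dominated convergence, $e^{sr}G_s(r)-e^{ar}G_a(r)$ tends to
\[
\frac1{2\pi}\int_0^\infty\frac{e^{-su}-e^{-au}}{1-e^{-u}}\,du=\frac1{2\pi}\sum_{k=0}^\infty\Big(\frac1{s+k}-\frac1{a+k}\Big).
\]
By (i), the factors $e^{sr}$ and $e^{ar}$ do not affect the limit.

(iii) Insert \eqref{eq:G} and integrate over $\xi$ first. For $t>l$ and $b^2=2\cosh t-2\cosh l$, the inner integral is $\int_{-b}^b(b^2-\xi^2)^{-1/2}d\xi=\pi$. What remains is $\frac12\int_l^\infty e^{-(s-\frac12)t}dt$.

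(iv) We may assume $z=i$. Put $\nu=s-\frac12$. On $\H^3=\{(x,\xi,y):y>0\}$, with Laplacian $\Delta_3=-y^2(\partial_x^2+\partial_\xi^2+\partial_y^2)+y\partial_y$, the function $U=y^{1/2}f(x+iy)$ satisfies
\[
(\Delta_3+\nu^2-1)U=y^{1/2}h .
\]
Let $t$ be the distance from $(0,0,1)$, and write the mean of $U$ over the sphere of radius $t$ as $\phi(t)/\sinh t$. Then $\phi(0)=0$ and $\phi'(0)=f(i)$. Also $\phi,\phi'=O(e^t)$, because $U$ and its gradient are bounded. The radial part of $\Delta_3$ is $-\partial_t^2-2\coth t\,\partial_t$, so the mean of $y^{1/2}h$ is $(\nu^2\phi-\phi'')/\sinh t$. As the sphere has area $4\pi\sinh^2t$,
\[
\int_{\H^3}\frac{e^{-\nu t}}{4\pi\sinh t}\,y^{1/2}h\,\frac{dx\,d\xi\,dy}{y^3}
=\int_0^\infty e^{-\nu t}(\nu^2\phi-\phi'')\,dt=f(i).
\]
On the left, $2\cosh t=2\cosh r+\xi^2/y$ with $r=d(i,x+iy)$. Changing variables from $|\xi|$ to $t$ gives $\int_\R\frac{e^{-\nu t}}{4\pi\sinh t}\,d\xi=y^{1/2}G_s(r)$, and (iv) follows.
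\end{proof}

\subsection{Hilbert--Schmidt operators}

We use two textbook facts.
\begin{itemize}
\item Operators on $L^2(F,V_\chi)$ with square-integrable kernels $K,K'$ are Hilbert--Schmidt, hence compact. Their product is of trace class, with trace $\iint\tr\big(K(z,p)K'(p,z)\big)\,d\mu(p)\,d\mu(z)$ \cite[Chapters~2 and~3]{Sim}.
\item The non-zero spectrum of a compact operator $T$ consists of isolated eigenvalues. For each such eigenvalue $\tau$, the space is the direct sum of the generalized eigenspace, which is finite-dimensional, and a closed invariant subspace on which $T-\tau$ is invertible. This is the Riesz decomposition \cite[Chapter~III, \S6]{Kat}.
\end{itemize}

\begin{lem}\label{lem:riesz}
If $T$ is Hilbert--Schmidt, then $\zeta\mapsto-\zeta\tr\big(T^2(1+\zeta T)^{-1}\big)$ is meromorphic on $\C$. Its poles are the points $-1/\tau$, where $\tau\neq0$ is an eigenvalue of $T$. They are simple, and the residue is the algebraic multiplicity of $\tau$.
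\end{lem}

\begin{proof}
Since $T^2$ is of trace class, the function is holomorphic outside the discrete set of points $-1/\tau$. Split the trace according to the Riesz decomposition at $\tau$. The complementary subspace contributes a function holomorphic near $-1/\tau$. The generalized eigenspace, of dimension $m$ say, contributes
\[
-\frac{m\zeta\tau^2}{1+\zeta\tau}=\frac{m}{\zeta+1/\tau}-m\tau.\qedhere
\]
\end{proof}

\section{Harmonic analysis on hyperbolic surfaces}\label{sec:harmonic}

We now invert the twisted Laplacian by summing $G_s$ over $\Gamma$, and compute one trace in two ways.

\subsection{The twisted Bochner--Laplace operator}\label{sec:twisted}

Sections of the flat bundle over $X$ defined by $\chi$ are functions $f\colon\H^2\to V_\chi$ with $f(\gamma z)=\chi(\gamma)f(z)$ for all $\gamma\in\Gamma$. Let $\cH\cong L^2(F,V_\chi)$ be the Hilbert space of those which are square-integrable on $F$, and let $\cE\subset\cH$ be the dense subspace of smooth ones. The twisted Bochner--Laplace operator $\Delta_\chi^\sharp$ of \cite{Mul,FS} is $\Delta$, acting componentwise on $\cE$, and
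\[
m(\lambda)=\dim\bigcup_{n\geq1}\ker(\Delta_\chi^\sharp-\lambda)^n .
\]
By elliptic regularity, it makes no difference whether these kernels are taken in $\cE$ or in $\cH$. For $\RE(s)>c$ and $f\in\cH$, set
\[
T_sf(z):=\int_{\H^2}G_s(z,w)f(w)\,d\mu(w)=\int_FK_s(z,w)f(w)\,d\mu(w),
\]
where
\[
K_s(z,w):=\sum_{\gamma\in\Gamma}G_s(z,\gamma w)\chi(\gamma).
\]

\begin{lem}\label{lem:T}
Let $\RE(s)>c$.
\begin{enumerate}[(i)]
\item The maps $z\mapsto K_s(z,\cdot)$ and $w\mapsto K_s(\cdot,w)$ are continuous from $\H^2$ to $L^2(F,\End V_\chi)$. In particular, $T_s$ is a Hilbert--Schmidt operator on $\cH$.
\item $T_s$ preserves $\cE$ and is there the inverse of $\Delta_\chi^\sharp+s(s-1)$.
\item The non-zero eigenvalues of $T_s$ are the numbers $(\lambda+s(s-1))^{-1}$, with $\lambda$ an eigenvalue of $\Delta_\chi^\sharp$, and their algebraic multiplicities are $m(\lambda)$.
\end{enumerate}
\end{lem}

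\begin{proof}
(i) For $z,w$ in a compact set, $d(z,\gamma w)-d(o,\gamma o)$ is bounded. By Lemmas~\ref{lem:growth} and \ref{lem:green}(i), after finitely many terms are removed, $K_s$ is an absolutely and uniformly convergent series of continuous functions on that set. Each removed term has the stated continuity, because $G_s(o,\cdot)\in L^2(\H^2)$ and $\PSL(2,\R)$ acts continuously on $L^2(\H^2)$. The invariance of $G_s(z,w)$ shows that $T_sf$ is equivariant.

(ii) Write $P=\Delta+s(s-1)$, and choose $\kappa\in C_c^\infty(\H^2)$ with $\sum_\gamma\kappa(\gamma^{-1}z)=1$. Any $f\in\cE$ is the locally finite sum of the functions $f_\gamma(z)=\chi(\gamma)(\kappa f)(\gamma^{-1}z)$. Here $Pf_\gamma$ is $O(\|\chi(\gamma)\|)$ and is supported within a fixed distance of $\gamma o$. By Lemma~\ref{lem:growth} we may apply Lemma~\ref{lem:green}(iv) to each $f_\gamma$ and sum, obtaining $T_sPf=f$.

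Next let $f\in\cH$ and $\varphi\in C_c^\infty(\H^2)$. Fubini's theorem and Lemma~\ref{lem:green}(iv) give $\int(T_sf)\,P\varphi\,d\mu=\int f\varphi\,d\mu$, that is, $PT_sf=f$ as distributions. If $f$ is smooth, so is $T_sf$, by elliptic regularity.

(iii) If $f\in\cH$ and $(T_s-\tau)^nf=0$ with $\tau\neq0$, applying $P^n$ gives the elliptic equation $(1-\tau P)^nf=0$. So these generalized eigenspaces lie in $\cE$, and (ii) applies.
\end{proof}

\subsection{The trace of the resolvent}

For $\RE(s)>c$, Lemma~\ref{lem:growth} allows us to define
\begin{equation}\label{eq:L}
L(s;\chi):=\sum_{[\gamma]\neq e}\frac{l(\gamma)\tr\chi(\gamma)}{n_\Gamma(\gamma)}\,\frac{e^{-(s-\frac12)l(\gamma)}}{2\sinh(l(\gamma)/2)}.
\end{equation}

\begin{thm}\label{thm:trace}
There is a meromorphic function $\Phi$ on $\C$ such that
\[
L(s;\chi)=(2s-1)\Big[\Phi\big(s(s-1)\big)+N\psi(s)\Big]\qquad(\RE(s)>c).
\]
The poles of $\Phi$ are the points $-\lambda$, with $\lambda$ an eigenvalue of $\Delta_\chi^\sharp$. They are simple, with residues $m(\lambda)<\infty$.
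\end{thm}

\begin{proof}
Fix $a>c$ and put $\zeta=s(s-1)-a(a-1)$. By Lemma~\ref{lem:T}(ii), the resolvent identity
\begin{equation}\label{eq:res}
T_s-T_a=-\zeta T_sT_a=-\zeta T_aT_s
\end{equation}
holds on $\cE$, hence on $\cH$. Thus $T_s-T_a$ is of trace class.

\emph{The spectral side.} By \eqref{eq:res}, $1+\zeta T_a$ has the inverse $1-\zeta T_s$, and $T_s=T_a(1+\zeta T_a)^{-1}$. Therefore
\[
\tr(T_s-T_a)=-\zeta\tr\big(T_a^2(1+\zeta T_a)^{-1}\big).
\]
By Lemmas~\ref{lem:riesz} and \ref{lem:T}(iii), the right-hand side is $\Phi_0(s(s-1))$ for a meromorphic function $\Phi_0$ on $\C$ with the poles and residues stated in the theorem.

\emph{The geometric side.} In terms of kernels, \eqref{eq:res} says that
\[
\sum_{\gamma\in\Gamma}(G_s-G_a)(z,\gamma w)\chi(\gamma)=-\zeta\int_FK_s(z,p)K_a(p,w)\,d\mu(p)
\]
almost everywhere on $F\times F$. The left-hand side is continuous by Lemma~\ref{lem:green}(i) and (ii), and the right-hand side is continuous by Lemma~\ref{lem:T}(i). So equality also holds for $z=w$, and the formula for the trace of a product yields
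\[
\tr(T_s-T_a)=\sum_{\gamma\in\Gamma}\tr\chi(\gamma)\int_F(G_s-G_a)(z,\gamma z)\,d\mu(z).
\]
By Lemma~\ref{lem:green}(ii), the term $\gamma=e$ equals $N(\psi(a)-\psi(s))$.

In the other terms $d(z,\gamma z)\geq l_{\min}$, so the sums for $G_s$ and $G_a$ converge absolutely and can be treated separately. Let $\gamma=\gamma_0^n$ with $\gamma_0$ primitive, and let $l=l(\gamma)$. The conjugates of $\gamma$ are the elements $\beta^{-1}\gamma\beta$ with $\beta\in\langle\gamma_0\rangle\backslash\Gamma$. The sets $\beta F$ make up a fundamental domain for $\langle\gamma_0\rangle$. Hence the class $[\gamma]$ contributes $\tr\chi(\gamma)$ times the integral of $G_s(z,\gamma z)$ over $\langle\gamma_0\rangle\backslash\H^2$. In coordinates where $\gamma z=e^lz$, we may integrate over the strip $1\leq y<e^{l/n}$. By \eqref{eq:dist},
\[
2\cosh d(z,e^lz)=2\cosh l+\xi^2,\qquad\xi=2\sinh(l/2)\,\frac xy .
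\]
So Lemma~\ref{lem:green}(iii) gives
\[
\int_1^{e^{l/n}}\!\!\int_\R G_s(z,e^lz)\,\frac{dx\,dy}{y^2}=\frac{l/n}{2\sinh(l/2)}\cdot\frac{e^{-(s-\frac12)l}}{2s-1}.
\]
Summing over the classes and comparing the two sides, we find
\[
\Phi_0\big(s(s-1)\big)=\Big[\frac{L(s;\chi)}{2s-1}-N\psi(s)\Big]-\Big[\frac{L(a;\chi)}{2a-1}-N\psi(a)\Big].
\]
The last bracket is a constant. Adding it to $\Phi_0$ defines $\Phi$.
\end{proof}

\section{Twisted dynamical zeta functions}\label{sec:zeta}

It remains to identify $L$ with the logarithmic derivative of $Z$ and to integrate. We omit $\chi$ from the notation.

\subsection{Definition and convergence}

\begin{prop}\label{prop:conv}
The products defining $Z$ and $R$ converge absolutely and locally uniformly for $\RE(s)>c$. There they have no zeros and satisfy
\[
Z'(s)/Z(s)=L(s),\qquad R(s)=Z(s)/Z(s+1).
\]
\end{prop}

\begin{proof}
By the second bound in Lemma~\ref{lem:growth}, the series
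\begin{align*}
\log Z(s)&=-\sum_{[\gamma]\text{ prime}}\ \sum_{k\geq0}\ \sum_{n\geq1}\frac{\tr\chi(\gamma^n)}{n}\,e^{-n(s+k)l(\gamma)}\\
&=-\sum_{[\gamma]\neq e}\frac{\tr\chi(\gamma)}{n_\Gamma(\gamma)}\,\frac{e^{-sl(\gamma)}}{1-e^{-l(\gamma)}}
\end{align*}
converges absolutely and uniformly for $\RE(s)>c$. Its derivative is \eqref{eq:L}. The factors with $k=0$ form $R(s)$, and the others form $Z(s+1)$.
\end{proof}

Together with Theorem~\ref{thm:trace}, this proves \eqref{eq:key}.

\subsection{Meromorphic continuation}

\begin{thm}\label{thm:cont}
$Z$ extends to an entire function whose divisor is given by \eqref{eq:divisor}.
\end{thm}

\begin{proof}
Theorem~\ref{thm:trace} continues $L$ meromorphically to $\C$. Let $s_0\in\C$ and $\lambda=s_0(1-s_0)$. Up to a function holomorphic near $s_0$, the term $(2s-1)\Phi(s(s-1))$ equals
\[
m(\lambda)\,\frac{2s-1}{s(s-1)+\lambda}=m(\lambda)\Big(\frac1{s-s_0}+\frac1{s-1+s_0}\Big).
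\]
By \eqref{eq:psi}, the poles of $N(2s-1)\psi(s)$ are simple and lie at $s=-k$ for $k=0,1,2,\dots$, with residues $(2k+1)N$. So all poles of $L$ are simple, and the residues are the positive integers prescribed by \eqref{eq:divisor}. For fixed $a>c$, the function $Z(a)\exp\int_a^sL$ is therefore single-valued and entire, has this divisor, and continues $Z$.
\end{proof}

\begin{thm}\label{thm:fe}
$Z$ satisfies the functional equation \eqref{eq:fe}.
\end{thm}

\begin{proof}
Let $\eta(s)=Z(s)/Z(1-s)$. Since $s(s-1)$ is invariant under $s\mapsto1-s$, the function $\Phi$ cancels in $\eta'(s)/\eta(s)=L(s)+L(1-s)$. By \eqref{eq:psi},
\[
\frac{\eta'(s)}{\eta(s)}=N(2s-1)\big(\psi(s)-\psi(1-s)\big)=2\pi N\big(s-\tfrac12\big)\tan\pi\big(s-\tfrac12\big).
\]
The order of $Z$ at $\frac12$ is $2m(\frac14)$, which is even, so $\eta(\frac12)=1$. Integrating from $\frac12$ to $s$ gives \eqref{eq:fe}.
\end{proof}

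\begin{coro}\label{cor:ruelle}
$R$ extends meromorphically to $\C$, with the divisor of the formal product
\[
s^N\prod_{k=1}^\infty(s+k)^{2N}\prod_j\frac{s(s-1)+\lambda_j}{s(s+1)+\lambda_j},
\]
and $R(s)R(-s)=(2\sin\pi s)^{2N}$.
\end{coro}

\begin{proof}
The continuation and the divisor follow from $R(s)=Z(s)/Z(s+1)$. Moreover,
\[
R(s)R(-s)=\frac{\eta(s)}{\eta(s+1)}=\exp\bigg[-2\pi N\int_{s-\frac12}^{s+\frac12}r\tan\pi r\,dr\bigg].
\]
Take $\IM(s)>0$ and integrate along the horizontal segment. On it we have $\tan\pi r=i+2i\sum_{n\geq1}(-1)^ne^{2\pi inr}$, so the integral equals
\[
is+\frac1\pi\sum_{n\geq1}\frac{e^{2\pi ins}}n=is-\frac1\pi\log\big(1-e^{2\pi is}\big).
\]
Hence $R(s)R(-s)=(e^{-\pi is}-e^{\pi is})^{2N}$. This is $(2\sin\pi s)^{2N}$, because $N$ is even.
\end{proof}

\begin{coro}\label{cor:zero}
$R(s)=(-1)^{m(0)}(2\pi s)^N+O(s^{N+1})$ as $s\to0$.
\end{coro}

\begin{proof}
Comparing leading terms in $R(s)R(-s)=(2\sin\pi s)^{2N}$ shows that $R(s)\sim\pm(2\pi s)^N$. To find the sign, let $s\to0$ through negative reals in
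\[
R(s)=\frac{Z(s)}{Z(-s)}\cdot\frac1{\eta(1+s)}.
\]
The function $Z$ has order $m(0)+N$ at $0$, so the first factor tends to $(-1)^{m(0)}$. The second factor is positive, since the integral in \eqref{eq:fe} can be taken along the real segment $[0,s+\frac12]$. Finally $s^N>0$, as $N$ is even.
\end{proof}

\end{document}
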